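\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\CG}{\mathcal{CG}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Nmc}{\mathcal{N}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Smc}{\mathcal{S}}
\newcommand{\Zmc}{\mathcal{Z}}
\newcommand{\Rbbb}{\mathbb{R}}
\newcommand{\Zbbb}{\mathbb{Z}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A sharp systolic inequality for geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martone and Zhang bounded the entropy $h$ of a period minimizing geodesic current in terms of its systole length $L$ and its panted systole length $K$, with a constant that is exponential in the Euler characteristic $\chi$. We prove that $hK\geq\log 3$ and $e^{hK/2}(1-e^{-hL})\leq 10^5|\chi|$. The first inequality is optimal, and the second is optimal up to the numerical factor. This determines the largest value of $hK$, as a function of both the topology and the ratio $K/L$, up to a universal additive constant. We also prove that $hL\leq 2\log(84(|\chi|+1))$ for these currents, for positively ratioed representations and for arbitrary Riemannian metrics.
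\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected, oriented surface $S$ with negative Euler characteristic, and write $\Gamma=\pi_1(S)$. Bonahon \cite{Bon1}, \cite{Bon2} introduced the space $\Cmc(S)$ of \emph{geodesic currents}, which are the $\Gamma$-invariant Radon measures on the set of geodesics of the universal cover, together with an intersection pairing $i$ on it. Each $\nu\in\Cmc(S)$ assigns the length $i(\nu,c)$ to a closed curve $c$. Many length functions have this form. They include those of positively ratioed representations, such as Hitchin representations (Martone--Zhang \cite{MZ}), and those of all length metrics on $S$ (Mart\'inez-Granado--Thurston \cite{MGT}).

Let $S'\subset S$ be a connected essential subsurface with $\chi(S')<0$, possibly $S$ itself. We write $\CG(S')$ for the set of non-trivial free homotopy classes of unoriented closed curves in $S'$. A current $\nu$ is \emph{period minimizing} if, for each $T$, only finitely many $c\in\CG(S)$ satisfy $i(\nu,c)\leq T$. Its \emph{entropy} and \emph{systole length} on $S'$ are
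\[h_\nu(S'):=\limsup_{T\to\infty}\frac1T\log\#\{c\in\CG(S'):i(\nu,c)\leq T\},\qquad L_\nu(S'):=\min_{c\in\CG(S')}i(\nu,c).\]
A \emph{minimal pants decomposition} of $S'$ consists of the boundary components and of simple curves $c_1,c_2,\dots$, where $c_j$ is a shortest non-peripheral curve in $S'\setminus(c_1\cup\dots\cup c_{j-1})$. The \emph{panted systole length} $K_\nu(S')$ is the least length of a curve in $\CG(S')$ that is not a multiple of a curve of this decomposition. Such decompositions exist, and $K_\nu(S')$ is independent of the choice (Section 4.5 and Lemma 6.2 of \cite{MZ}).

Abbreviate these three quantities to $h$, $L$ and $K$. The main theorem of Martone--Zhang (Theorem 1.4 of \cite{MZ}) states that
\begin{equation}\label{MZ}
\frac{\log 2}{4}\leq hK\leq C\left(\log 4+1+\log\left(1+\frac1{x_0}\right)\right),
\end{equation}
where $x_0>0$ solves $(1+x)^{\lceil K/L-1\rceil}x=1$. If $S'$ has genus $g$ and $b$ boundary components, their proof gives $C=400\cdot 3^{3g-3+b}+96$. We replace (\ref{MZ}) by the following.

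\begin{thm}\label{main}
For every period minimizing $\nu\in\Cmc(S)$,
\[hK\geq\log 3\qquad\text{and}\qquad e^{hK/2}\left(1-e^{-hL}\right)\leq 10^5\,|\chi(S')|.\]
\end{thm}

To put the second inequality in the same form as (\ref{MZ}), set
\[\Phi(n,r):=2\log n+2\log\left(1+\frac{r}{\log(2nr)}\right)\qquad\text{for }n,r\geq1.\]

\begin{cor}\label{explicit}
For every period minimizing $\nu\in\Cmc(S)$,
\[\log 3\leq hK\leq\Phi\big(|\chi(S')|,K/L\big)+24.\]
\end{cor}

The exponential factor $C$ has thus become the number $2$, and the topology contributes only an additive logarithm. Corollary \ref{explicit} is stronger than (\ref{MZ}) for every $S'$ and every value of $K/L$ (see Appendix \ref{computation}). For the systole length alone we obtain a better numerical constant.

\begin{thm}\label{systole}
For every period minimizing $\nu\in\Cmc(S)$,
\[hL\leq2\log\big(84(|\chi(S')|+1)\big).\]
\end{thm}

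Our next result shows that only the additive constants in these upper bounds can be improved. We do not determine their best values.

\begin{thm}\label{sharp}
Let $n:=|\chi(S')|$.
\begin{enumerate}
\item If $n\geq2$ and $r\geq2$, there is a period minimizing $\nu$ with $K/L=r$,
\[e^{hK/2}\left(1-e^{-hL}\right)\geq n/2\qquad\text{and}\qquad hK\geq\Phi(n,r)-4.\]
\item If $n\geq2$, there is a period minimizing $\nu$ with $hL\geq2\log(n/2)$.
\item If $S'$ is a one-holed torus, there is a period minimizing $\nu$ with $hK=\log3$.
\end{enumerate}
\end{thm}

We record two applications. They improve Corollaries 1.5 and 1.6 of \cite{MZ}, whose bounds are exponential in the Euler characteristic.

\begin{cor}\label{representations}
Suppose that $S$ has genus $g$. If $\rho$ is a $[P_\theta]$-positively ratioed representation of $\Gamma$ and $\alpha\in\theta$, then the entropy and the systole length of $\ell^\rho_\alpha$ satisfy
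$h^\rho_\alpha L^\rho_\alpha\leq2\log\big(84(2g-1)\big)$.
\end{cor}

\begin{cor}\label{Riemannian}
For every Riemannian metric on a compact, connected, oriented surface $\Sigma$ with $\chi(\Sigma)<0$, the product of the volume entropy and the systole is at most $2\log\big(84(|\chi(\Sigma)|+1)\big)$.
\end{cor}

Sabourau \cite{Sab} first proved that the product in Corollary \ref{Riemannian} is bounded on each closed surface, and Katz--Sabourau \cite{KS} bounded it using the area. For closed hyperbolic surfaces, a bound $2\log g+O(1)$ follows classically from the area of an embedded disc. Its counterpart for graphs is the Moore bound; see Alon--Hoory--Linial \cite{AHL}, and Hsieh--McKenzie--Mohanty--Paredes \cite{HMMP} for versions in terms of the growth rate. For metric graphs with first Betti number $b$, Balacheff \cite{Bal} bounded the product by $2\log(8b^3-1)$. Basmajian--Parlier \cite{BP} recently bounded the entropy of a hyperbolic surface with boundary through the girth and tangle length of an associated graph. We know of no earlier bound with leading term $2\log|\chi|$ for general metrics or currents on surfaces.

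The inequality $hK\geq\log3$ is the easy part of Theorem \ref{main}. It uses the idea behind the curvature-free $\log(2k-1)$ theorem of Balacheff--Merlin \cite{BM}. For the upper bounds, we do not code closed curves as in \cite{MZ}. We approximate the current by a graph in the surface, and estimate the Poincar\'e series at the vertex where it is largest. The Voronoi cell of this vertex has $O(|\chi|)$ sides, and each accounts for a fraction $O(e^{-hL/2})$ of the series. This gives Theorem \ref{systole}. To replace $L$ by $K$, we unwrap the pants curves in a cover of degree $O(1+1/(hL))$. The sides that remain close come from winding around pants curves, and we control them with a second Voronoi decomposition, which has a site in each collar.

Section \ref{background} passes from currents to graphs, and Section \ref{series} contains the estimates on the Poincar\'e series. Section \ref{unwrapping} proves the main inequality for graphs. We deduce Theorems \ref{main} and \ref{systole} and the corollaries in Section \ref{conclusion}, and prove Theorem \ref{sharp} in Section \ref{examples}.

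\tableofcontents

\section{Geodesic currents and embedded graphs}\label{background}

Here we reduce the upper bounds to statements about finite graphs.

\subsection{Background on the intersection pairing}
Choose an auxiliary hyperbolic metric on $S$. We use the following facts.
\begin{itemize}
\item (Bonahon \cite{Bon1}, \cite{Bon2}.) The pairing $i$ is continuous and bilinear, finite positive combinations of closed geodesics are dense in $\Cmc(S)$, and the space of projective classes of non-zero currents is compact.
\item (Burger--Iozzi--Parreau--Pozzetti, Theorem 1.3 and Corollary 1.5 of \cite{BIPP}.) If $\inf_{c\in\CG(S)}i(\nu,c)>0$, then $i(\nu,\mu)>0$ for all non-zero $\mu\in\Cmc(S)$, and $i(\nu,\cdot)$ is bi-Lipschitz to hyperbolic length on $\CG(S)$.
\end{itemize}
Since length is homogeneous under taking multiples, it follows that $\nu$ is period minimizing if and only if this infimum is positive.

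For a geodesic $l$ in $\widetilde S$, let $\psi_l$ be the function equal to $0$ and $1$ on the two sides of $l$, and to $\frac12$ on $l$. Then
\[d_\nu(p,p'):=\int|\psi_l(p)-\psi_l(p')|\,d\nu(l)\]
is a $\Gamma$-invariant pseudo-distance on $\widetilde S$, the one used in \cite{BIPP}. Write $i(\nu,\gamma)$ for the length of the curve represented by $\gamma\in\Gamma\setminus\{1\}$. Lemma 4.4 of \cite{MZ}, applied to $\gamma$ and $\gamma^{-1}$, gives
\begin{equation}\label{axis}
i(\nu,\gamma)\leq d_\nu(p,\gamma p),\quad\text{with equality if $p$ lies on the axis of $\gamma$.}
\end{equation}

\subsection{From currents to graphs}
Let $\Sigma$ be a compact, connected, oriented surface with $\chi(\Sigma)<0$, and let $\Lambda:=\pi_1(\Sigma)$. The universal cover of the interior of $\Sigma$ is a plane.

\begin{definition}
A \emph{generating graph} in $\Sigma$ is a finite graph $G$ with positive edge lengths, piecewise smoothly embedded in the interior of $\Sigma$, whose preimage $X$ in the plane is connected. Let $V$ be the vertex set of $X$ and $d$ its path metric. The \emph{entropy} of $G$ is
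\[h(G):=\limsup_{R\to\infty}\frac1R\log\#\{w\in V:d(x,w)\leq R\}.\]
\end{definition}

This number is independent of $x\in V$. It is finite and positive, because $\Lambda$ has exponential growth and acts freely and cocompactly on $X$.

\begin{prop}\label{reduction}
Let $\nu$ be period minimizing, let $\delta>0$, and let $\Sigma$ be $S'$, viewed as a compact surface. There is a generating graph $G$ in $\Sigma$ such that $h(G)\geq h_\nu(S')/(1+\delta)$, and $d(y,\gamma y)\geq i(\nu,\gamma)$ for all $y\in V$ and $\gamma\in\Lambda\setminus\{1\}$.
\end{prop}

\begin{proof}
Let $\mu_j\to\nu$ be finite positive combinations of closed geodesics. By the facts above, $i(\mu_j,\cdot)/i(\nu,\cdot)\to1$ uniformly on the compact space of projective currents. A suitable multiple $\mu$ of some $\mu_j$ therefore satisfies
\[i(\nu,c)\leq i(\mu,c)\leq(1+\delta)\,i(\nu,c)\quad\text{for all }c\in\CG(S).\]

Realize the universal cover of $\Sigma$ as a convex subset of $\widetilde S$ with geodesic boundary. The geodesics in the support of $\mu$ cut its interior into a locally finite family of convex cells. No $\gamma\neq1$ preserves a cell, since (\ref{axis}) would then give $i(\mu,\gamma)=0$. By cocompactness, the cells are bounded and fall into finitely many $\Lambda$-orbits. Let $X$ be the dual graph, drawn equivariantly, where the length of an edge is the $\mu$-mass of the geodesic that it crosses. Set $G:=X/\Lambda$.

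An edge path between two vertices crosses every geodesic that separates them. A generic hyperbolic segment between their cells yields an edge path that crosses each of these geodesics once and crosses no others. Hence $X$ is connected and $d=d_\mu$ on $V$, so $d(y,\gamma y)\geq i(\nu,\gamma)$ by (\ref{axis}).

Finally, fix $x\in V$. Each $c\in\CG(S')$ is represented by some $\gamma\in\Lambda$ whose axis meets a fixed compact set. By (\ref{axis}), $d(x,\gamma x)-i(\mu,c)$ is then bounded above independently of $c$. Thus $h(G)\geq h_\mu(S')\geq h_\nu(S')/(1+\delta)$.
\end{proof}

\section{Upper bounds for the Poincar\'e series}\label{series}

\textbf{In Sections \ref{series} and \ref{unwrapping}, $G$ is a generating graph in $\Sigma$, $h:=h(G)$, $n:=|\chi(\Sigma)|$, and $s>h$.} A geodesic now means a shortest edge path in $X$.

\begin{notation}
For $x\in V$ and $W\subset V$, let
\[P(x,W):=\sum_{w\in W}e^{-sd(x,w)},\qquad P(x):=P(x,V),\qquad M:=\max_{x\in V}P(x).\]
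These are finite because $s>h$. The function $P$ is $\Lambda$-invariant, so it takes finitely many values.
\end{notation}

Our aim is to bound $M$ by a constant plus a multiple of $M$. The next lemma, which is standard, then forces the multiple to be at least $1$ in the limit $s\to h$.

\begin{lem}\label{divergence}
$M\to\infty$ as $s$ decreases to $h$.
\end{lem}

\begin{proof}
Let $A(R):=\max_x\#\{w\in V:d(x,w)\leq R\}$, and let $D$ be the largest edge length. Cutting geodesics at a vertex gives $A(R+R'+D)\leq A(R+D)A(R'+D)$. Iterating this shows that $A(R+D)\geq e^{hR}$ for all $R>0$. If $G$ has $m$ vertices, then $mM\geq s\int_0^\infty A(R)e^{-sR}\,dR\geq se^{-sD}/(s-h)$.
\end{proof}

\subsection{Upper bounds: crossing a path}
We first estimate the contribution of the vertices that are reached through a given path. The bound does not depend on the length of the path.

\begin{lem}\label{crossing}
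Let $x\in V$, $W\subset V$ and $Q,\lambda>0$, and let $\sigma$ be a finite edge path parametrized by arc length. Suppose that each $w\in W$ is assigned a vertex $y_w=\sigma(t_w)$ and numbers $\ell_w,u_w\geq0$ so that
\begin{enumerate}
\item $d(x,w)\geq\ell_w+d(y_w,w)$,
\item one of the functions $\ell_w-u_w-t_w$ and $\ell_w-u_w+t_w$ is constant on $W$,
\item $e^{-s\ell_w}P(y_w)\leq Qe^{-\lambda su_w}$.
\end{enumerate}
Then $P(x,W)\leq eQ/(1-e^{-\lambda})$. This is less than $7Q$ if $\lambda=\frac12$, and less than $18Q$ if $\lambda=\frac16$.
\end{lem}

\begin{proof}
After reversing $\sigma$ if necessary, $\ell_w-u_w-t_w$ is constant. For an integer $k\geq0$, let $W_k:=\{w\in W:k\leq su_w<k+1\}$. If $W_k$ is non-empty, choose $v\in W_k$ with $t_v$ least. For all $w\in W_k$,
\[\ell_w=\ell_v+(t_w-t_v)+(u_w-u_v)\geq\ell_v+d(y_v,y_w)-1/s.\]
By (1), $d(x,w)\geq\ell_v+d(y_v,w)-1/s$. Hence $P(x,W_k)\leq e\cdot e^{-s\ell_v}P(y_v)\leq eQe^{-\lambda k}$. Now sum over $k$.
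\end{proof}

\subsection{Upper bounds: Voronoi cells}
Let $\hL\subset\Lambda$ be a subgroup of finite index, and let $\hS$ be the corresponding cover of $\Sigma$.

\begin{definition}
A \emph{system of sites} for $\hL$ is a non-empty $\hL$-invariant set $\Smc\subset V$, with a $\hL$-invariant function $\omega:\Smc\to\Rbbb$ such that $|\omega(x)-\omega(x')|<d(x,x')$ for all distinct $x,x'\in\Smc$.
\end{definition}

We build the cells from shortest path trees. This is a familiar way of finding disjoint loops on a surface; see for example Erickson--Whittlesey \cite{EW}.

\begin{prop}\label{Voronoi}
There is a constant $B$, depending only on $G$ and $\hL$, with the following property. Let $(\Smc,\omega)$ be a system of sites with orbit representatives $x_1,\dots,x_k$. Then for each $x\in\Smc$ there are a finite set $\Nmc(x)\subset\Smc\setminus\{x\}$ and sets $V(x,x')\subset V$, for $x'\in\Nmc(x)$, so that:
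\begin{enumerate}
\item At most $B$ vertices lie outside $\bigcup_{x'\in\Nmc(x)}V(x,x')$.
\item If $w\in V(x,x')$, then $d(x',w)-\omega(x')\leq d(x,w)-\omega(x)$.
\item $P(x,V(x,x'))\leq14M\exp\big(-\frac s2(d(x,x')+\omega(x)-\omega(x'))\big)$.
\item $\sum_{j=1}^k|\Nmc(x_j)|\leq6(k+|\chi(\hS)|)$.
\item If $\gamma\in\hL$ and $\gamma x\in\Nmc(x)$, then $\gamma$ is not a proper power in $\hL$. For fixed $x$, at most four such $\gamma$ represent the same class in $\CG(\hS)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi(y):=\min_{x\in\Smc}(d(x,y)-\omega(x))$. Then $\varphi=-\omega$ on $\Smc$. For each vertex $y\notin\Smc$, there is an edge from $y$ along which $\varphi$ drops by the length of the edge. Choose one such edge for each $y$, equivariantly under $\hL$. The chosen edges form disjoint trees $T_x$, one for each $x\in\Smc$, which together contain $V$. For a vertex $y\in T_x$, the path in $T_x$ from $x$ to $y$ has length $\varphi(y)+\omega(x)\leq d(x,y)$. So it is a geodesic, and $\varphi(y)=d(x,y)-\omega(x)$. Each $T_x$ is disjoint from its other $\hL$-translates, so it embeds in the finite graph $X/\hL$.

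Let $\Nmc(x)$ be the set of $x'\neq x$ such that some edge joins $T_x$ to $T_{x'}$. Fix $x'\in\Nmc(x)$. Collapsing the two trees turns the joining edges into arcs between two points of the plane, with disjoint interiors. If there are at least two arcs, then two of them enclose the others. In that case, there are joining edges $e_1,e_2$ so that the unique cycle in $T_x\cup T_{x'}\cup e_1\cup e_2$ bounds a closed disc $D(x,x')$ containing all the joining edges. If there is only one joining edge, call it $e_1=e_2$ and set $D(x,x'):=\emptyset$. Let $\sigma_j$ be the path in $T_{x'}$ from $x'$ to the endpoint of $e_j$.

For each vertex $w\notin T_x$, fix a geodesic from $x$ to $w$, and let $z_w$ be the vertex that follows its last vertex in $T_x$. Define
\[V(x,x'):=\{w\in V\setminus T_x:z_w\in T_{x'}\text{ and }w\notin D(x,x')\}.\]

Proof of (1). The omitted vertices lie in $T_x$ or in one of the discs $D(x,x')$. The size of $T_x$, the number of discs and the number of edges in the boundary of each disc are bounded in terms of $X/\hL$. Up to $\Lambda$, there are finitely many cycles with a bounded number of edges, and each encloses finitely many vertices.

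Proof of (2). Since $z_w\in T_{x'}$,
\[d(x',w)-\omega(x')\leq\varphi(z_w)+d(z_w,w)\leq d(x,z_w)-\omega(x)+d(z_w,w)=d(x,w)-\omega(x).\]

Proof of (3). Let $w\in V(x,x')$. We claim that the part of its geodesic from $z_w$ to $w$ contains a vertex $y_w$ of $\sigma_1\cup\sigma_2$. If there is one joining edge, take $y_w=z_w$. Otherwise this part starts in $D(x,x')$ and ends outside it, so it contains a vertex of $\partial D(x,x')$. That vertex is not in $T_x$, so it lies on $\sigma_1\cup\sigma_2$.

Write $y_w=\sigma_j(t_w)$, so that $t_w=d(x',y_w)$. Set
\[\ell_w:=d(x,y_w),\qquad u_w:=\ell_w-\omega(x)-t_w+\omega(x').\]
Then $u_w\geq0$ because $\varphi(y_w)=t_w-\omega(x')$. Also $\ell_w+t_w\geq d(x,x')$, so
\[2\ell_w\geq d(x,x')+\omega(x)-\omega(x')+u_w.\]
Since $P(y_w)\leq M$, we may apply Lemma \ref{crossing} with $\lambda=\frac12$ to each of $\sigma_1$ and $\sigma_2$.

Proof of (4). In $\hS$, keep the images of the trees, and one joining edge for each $\hL$-orbit of unordered pairs $\{x,x'\}$ with $x'\in\Nmc(x)$. Collapse each tree to a point. We obtain an embedded graph $H\subset\hS$ with $k$ vertices and $E$ edges. No element of $\hL$ exchanges two sites, so $2E=\sum_j|\Nmc(x_j)|$. The preimage of $H$ in the plane is connected and has no loops or multiple edges. Hence each disc component of $\hS\setminus H$ has at least three sides. The other components have non-positive Euler characteristic. Thus $\chi(\hS)\leq k-E+\frac23E$, which is (4).

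Proof of (5). The elements $\gamma$ in question come in inverse pairs, which correspond to the loop edges of $H$ at the image of $x$. These loops are simple and essential, so $\gamma$ is not a proper power. It remains to show that no three of the loops are freely homotopic as unoriented curves.

Suppose that three are. Their algebraic intersection numbers vanish, so they do not cross at the vertex. We can therefore make them disjoint by replacing their intersections with a small disc $U$ about the vertex by three disjoint chords. One of the resulting curves lies between the other two, and bounds an annulus with each. Some component of $U$ minus the chords touches both the chord of this middle curve and another chord. It contains an arc that crosses one of the two annuli. Cutting that annulus along the arc shows that two of the loops are homotopic relative to the vertex, up to orientation. This contradicts the absence of multiple edges in the preimage of $H$.
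\end{proof}

\begin{cor}\label{graph systole}
If $d(y,\gamma y)\geq L$ for all $y\in V$ and $\gamma\in\Lambda\setminus\{1\}$, then $e^{hL/2}\leq84(n+1)$.
\end{cor}

\begin{proof}
Choose $x$ with $P(x)=M$, and apply Proposition \ref{Voronoi} with $\hL=\Lambda$, $\Smc=\Lambda x$ and $\omega=0$. This gives $M\leq B+84(n+1)e^{-sL/2}M$. Divide by $M$, let $s\to h$, and use Lemma \ref{divergence}.
\end{proof}

\subsection{Upper bounds: winding}
When $x'$ is the image of $x$ under a high power, there is an alternative to (3) of Proposition \ref{Voronoi}. It replaces $M$ by a weighted maximum that discounts the vertices with large displacement.

\begin{notation}
For $\gamma\in\Lambda\setminus\{1\}$, let
\[f_\gamma(y):=\frac12\min_{k\neq0}d(y,\gamma^ky),\qquad M_\gamma:=\max_{y\in V}e^{-sf_\gamma(y)}P(y).\]
\end{notation}

The function $f_\gamma=f_{\gamma^{-1}}$ is $1$-Lipschitz and $\gamma$-invariant. On $V$ it takes finitely many values below any bound, so the maximum exists. Note that $M_\gamma\leq M$, and that $M_\gamma$ depends only on the conjugacy class of $\gamma$.

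\begin{prop}\label{winding}
Let $x\in V$, $\gamma\in\Lambda\setminus\{1\}$, $m:=\min_Vf_\gamma$, and
\[W\subset\{w\in V:d(\gamma^{11}x,w)\leq d(x,w)\}.\]
Then $P(x,W)\leq648\,e^{-sm/2}e^{-sf_\gamma(x)}M_\gamma$.
\end{prop}

\begin{proof}
Write $f:=f_\gamma$. We may assume that $W$ is finite and non-empty. For each $w\in W$, choose one geodesic to $w$ from $x$ and one from $\gamma^{11}x$. Both have length at most $d(x,w)$.

We first construct paths that these geodesics must cross. The graph $X/\langle\gamma\rangle$ lies in an open annulus. Let $\bar x$ be the image of $x$. Let $X_R$ be the finite subgraph spanned by the vertices within distance $R$ of $\bar x$, where $R$ is so large that $X_R$ contains the images of all the chosen geodesics. Then $X_R$ contains an essential closed curve, so the two ends of the annulus lie in different components of its complement. Inside each of these two components, draw a proper ray from a vertex $v_\pm$ of $X_R$ to the end. Choose a shortest path tree of $X_R$ rooted at $\bar x$. Let $\bar\sigma_\pm$ be the path in this tree from $\bar x$ to $v_\pm$, and let $\sigma_\pm$ be its lift starting at $x$.

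The union of $\bar\sigma_+$, $\bar\sigma_-$ and the two rays is a tree, so its lifts to the plane are disjoint. It contains a properly embedded line $J$ joining the two ends. Let $J_0$ be the lift of $J$ in the lifted tree through $x$, and let $J_j:=\gamma^jJ_0$. These lines are arranged in the plane in the order of their indices. Hence each of $J_1,\dots,J_9$ separates $x$ from $\gamma^{11}x$.

Fix $w\in W$. For each $j=1,\dots,9$, one of the two geodesics to $w$ contains a vertex of $\gamma^j\sigma_+$ or of $\gamma^j\sigma_-$. There are four possibilities, so one of them occurs for three values of $j$. We thus have a path $\sigma\in\{\sigma_+,\sigma_-\}$, and a geodesic from some $y_0\in\{x,\gamma^{11}x\}$ to $w$ that passes in order through vertices
\[y_k=\gamma^{j_k}\sigma(t_k),\qquad k=0,1,2,3.\]
Here $t_0=0$, the four indices $j_k$ are distinct, and $1\leq j_3\leq9$.

Since $\sigma$ projects to a shortest path in $X/\langle\gamma\rangle$, we have $d(y_k,y_l)\geq|t_k-t_l|$. For $k\neq l$, it follows that
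\[2f(y_k)\leq d(y_k,\gamma^{j_l-j_k}y_k)\leq d(y_k,y_l)+|t_k-t_l|\leq2d(y_k,y_l).\]
Together with the Lipschitz property and invariance of $f$, this gives
\begin{equation}\label{basic}
f(y_k)\leq d(y_k,y_l)\quad\text{and}\quad|f(y_k)-f(y_l)|\leq|t_k-t_l|\leq d(y_k,y_l)\qquad(k\neq l).
\end{equation}
Set $\ell:=d(y_0,y_3)$ and $\Delta:=\ell-f(x)-f(y_3)$. By (\ref{basic}),
\[\ell=d(y_0,y_1)+d(y_1,y_2)+d(y_2,y_3)\geq f(x)+f(y_1)+f(y_3),\]
so $\Delta\geq f(y_1)\geq m$. We now define a number $u$ with $0\leq u\leq3\Delta$.

\textbf{Case 1: $t_3\geq t_1$.} Let $u:=\ell-t_3$. By (\ref{basic}), $u\geq0$ and
\[t_3=t_1+(t_3-t_1)\geq f(x)+f(y_3)-2f(y_1).\]
Hence $u\leq\Delta+2f(y_1)\leq3\Delta$.

\textbf{Case 2: $t_3<t_1$.} Let $u:=\ell+t_3-2f(x)=\Delta+t_3+f(y_3)-f(x)$. By (\ref{basic}),
\[f(x)\leq t_3+f(y_3)\leq t_1+f(y_1)\leq d(y_0,y_2)\leq\ell-f(y_3)=\Delta+f(x).\]
Hence $\Delta\leq u\leq2\Delta$.

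In both cases $\Delta\geq\frac m2+\frac u6$, and therefore
\[e^{-s\ell}P(y_3)\leq e^{-s(\ell-f(y_3))}M_\gamma\leq e^{-sm/2}e^{-sf(x)}M_\gamma\cdot e^{-su/6}.\]
Moreover $d(x,w)\geq\ell+d(y_3,w)$. Divide $W$ into $2\cdot9\cdot2=36$ sets according to $\sigma$, $j_3$ and the case. Lemma \ref{crossing} applies to each set, with the path $\gamma^{j_3}\sigma$, the vertex $y_w=y_3$ and $\lambda=\frac16$. Since $36\cdot18=648$, the proposition follows.
\end{proof}

\section{Unwrapping the pants curves}\label{unwrapping}

We now combine Propositions \ref{Voronoi} and \ref{winding} to prove the main inequality for graphs. Let $\Pmc=\{c_1,\dots,c_p\}$ be a pants decomposition of $\Sigma$, including the boundary components. There are $n$ pairs of pants, so $p\leq3n$.

\begin{thm}\label{graph main}
Let $K,L>0$. Suppose that for all $y\in V$ and $\gamma\in\Lambda\setminus\{1\}$,
\begin{itemize}
\item $d(y,\gamma^ky)\geq kL$ for all $k\geq1$,
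\item $d(y,\gamma y)\geq K$, unless $\gamma$ represents a multiple of a curve in $\Pmc$.
\end{itemize}
Then $e^{hK/2}(1-e^{-hL})\leq10^5n$.
\end{thm}

\textbf{Throughout this section, assume these hypotheses. Let $q$ be the least odd integer with $qhL\geq35$, and let $N:=11q$.}

\subsection{The cover and the collars}

\begin{lem}\label{cover}
There is a connected cover $\hS\to\Sigma$ of degree $N$ in which each curve of $\Pmc$ has connected preimage.
\end{lem}

\begin{proof}
Map the fundamental group of each pair of pants to $\Zbbb/N\Zbbb$ by sending the three oriented boundary curves to $1$, $1$ and $-2$. These are generators because $N$ is odd. So each boundary curve has connected preimage in the associated cover. Any two connected covers of a circle of degree $N$ are isomorphic, so these covers can be glued together.
\end{proof}

Let $\hL:=\pi_1(\hS)$, and let $B$ be the constant of Proposition \ref{Voronoi} for $\hL$. Neither depends on $s$. Let $\Zmc$ be the set of maximal cyclic subgroups of $\Lambda$ whose generators represent curves in $\Pmc$. For $Z\in\Zmc$, let $\gamma_Z$ be the $q$-th power of a generator, and write $f_Z:=f_{\gamma_Z}$ and $M_Z:=M_{\gamma_Z}$. By Lemma \ref{cover},
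\begin{equation}\label{intersection}
Z\cap\hL=\langle\gamma_Z^{11}\rangle.
\end{equation}
We have $f_Z\geq qL/2$ and $648e^{-35/4}<\frac18$. Proposition \ref{winding} therefore gives, for either sign and all $x\in V$,
\begin{equation}\label{eighth}
P\big(x,\{w:d(\gamma_Z^{\pm11}x,w)\leq d(x,w)\}\big)\leq\tfrac18e^{-sf_Z(x)}M_Z.
\end{equation}

The sets $\{f_Z<K/4\}$ play the role of collars. The next lemma shows that they are disjoint.

\begin{lem}\label{disjoint}
If $Z,Z'\in\Zmc$ are distinct, then $f_Z(y)+f_{Z'}(y)\geq K/2$ for all $y\in V$.
\end{lem}

\begin{proof}
Let $\alpha\in Z$ and $\beta\in Z'$ be non-trivial. They do not commute. Since $d(y,\alpha\beta^{\pm1}y)\leq d(y,\alpha y)+d(y,\beta y)$, it suffices to show that $\alpha\beta$ and $\alpha\beta^{-1}$ cannot both represent multiples of curves in $\Pmc$.

Suppose that they do. Take hyperbolic structures on $\Sigma$ with geodesic boundary in which the lengths of all the curves of $\Pmc$ tend to $0$. Lift the holonomies of $\alpha$ and $\beta$ to matrices $A_1,A_2\in\mathrm{SL}(2,\Rbbb)$ of positive trace. Then $\tr A_1$, $\tr A_2$ and $|\tr A_1A_2^{\pm1}|$ tend to $2$. The identity $\tr A_1A_2+\tr A_1A_2^{-1}=\tr A_1\tr A_2$ forces $\tr A_1A_2\to2$. Hence
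\[\tr[A_1,A_2]=(\tr A_1)^2+(\tr A_2)^2+(\tr A_1A_2)^2-\tr A_1\tr A_2\tr A_1A_2-2\to2.\]
This contradicts J{\o}rgensen's inequality \cite{Jor}, which says that $|(\tr A_1)^2-4|+|\tr[A_1,A_2]-2|\geq1$ whenever $A_1$ and $A_2$ generate a discrete non-elementary group.
\end{proof}

Choose $Z_j\in\Zmc$ corresponding to $c_j$, and write $f_j:=f_{Z_j}$ and $M_j:=M_{Z_j}$. The following lemma bounds the contribution of all the collars at once.

\begin{lem}\label{collars}
$\displaystyle\sum_{j=1}^pM_j\leq4nB+143Nn\,e^{-sK/4}M$.
\end{lem}

\begin{proof}
Let $I:=\{j:M_j>e^{-sK/4}M\}$. If $I$ is empty, the claim follows from $p\leq3n$. For $j\in I$, choose $x_j\in V$ with $M_j=e^{-sf_j(x_j)}P(x_j)$. Then $\omega_j:=K/4-f_j(x_j)$ is positive.

Let $j,k\in I$ and $\eta\in\hL$, and set $Z':=\eta Z_k\eta^{-1}$. If $Z'\neq Z_j$, then Lemma \ref{disjoint} gives
\[K/2\leq f_j(x_j)+f_{Z'}(x_j)\leq f_j(x_j)+f_k(x_k)+d(x_j,\eta x_k),\]
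that is,
\begin{equation}\label{far}
d(x_j,\eta x_k)\geq\omega_j+\omega_k.
\end{equation}
If $Z'=Z_j$, then $j=k$ and $\eta\in Z_j$, because $Z_j$ is its own normalizer. It follows that the orbits $\hL x_j$ are distinct, and that their union is a system of sites with $\omega(\eta x_j):=\omega_j$.

Apply Proposition \ref{Voronoi} to this system, and let $x'=\eta x_k\in\Nmc(x_j)$. If (\ref{far}) holds, then $P(x_j,V(x_j,x'))\leq14Me^{-s\omega_j}$ by (3) of that proposition. Otherwise $k=j$ and $\eta\in Z_j$, so $\eta=\gamma_{Z_j}^{\pm11}$ by (\ref{intersection}) and (5). For each of these two elements, (2) and (\ref{eighth}) give $P(x_j,V(x_j,x'))\leq M_j/8$. Therefore
\[P(x_j)\leq B+14|\Nmc(x_j)|e^{-s\omega_j}M+\tfrac14M_j.\]
Multiplying by $e^{-sf_j(x_j)}\leq1$ and rearranging, we get
\[M_j\leq\tfrac43B+\tfrac{56}3|\Nmc(x_j)|e^{-sK/4}M.\]
By (4), $\sum_{j\in I}|\Nmc(x_j)|\leq6(p+Nn)$. Adding the terms with $j\notin I$ gives
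\[\sum_{j=1}^pM_j\leq\tfrac43pB+(113p+112Nn)e^{-sK/4}M.\]
To finish, use $p\leq3n\leq\frac3{11}Nn$.
\end{proof}

\subsection{The inequality for graphs}

\begin{proof}[Proof of Theorem \ref{graph main}]
Choose $x\in V$ with $P(x)=M$, and apply Proposition \ref{Voronoi} to $\Smc=\hL x$ and $\omega=0$. We sort the points $\eta x\in\Nmc(x)$ into three cases, and bound the sum of $P(x,V(x,\eta x))$ over each case.

If $d(x,\eta x)<K$, then $\eta$ lies in some $Z\in\Zmc$. By (\ref{intersection}) and (5) of Proposition \ref{Voronoi}, $\eta=\gamma_Z^{\pm11}$. So (2) and (\ref{eighth}) give
\begin{equation}\label{short side}
P(x,V(x,\eta x))\leq\tfrac18e^{-sf_Z(x)}M_Z.
\end{equation}

\textbf{Case 1: $d(x,\eta x)\geq K$.} By (3) and (4), these points contribute at most $84(Nn+1)e^{-sK/2}M\leq92Nn\,e^{-sK/2}M$.

\textbf{Case 2: $d(x,\eta x)<K$ and $f_Z(x)<K/4$.} By Lemma \ref{disjoint}, this happens for at most one $Z$, hence for at most two $\eta$. By (\ref{short side}), they contribute at most $M/4$.

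\textbf{Case 3: $d(x,\eta x)<K$ and $f_Z(x)\geq K/4$.} If $Z$ is conjugate to $Z_j$ in $\Lambda$, then $M_Z=M_j$ and $\eta$ represents the unique curve in $\hS$ above $c_j$. By (5), there are at most four such $\eta$ for each $j$. By (\ref{short side}) and Lemma \ref{collars}, the contribution is at most
\[\tfrac12e^{-sK/4}\sum_{j=1}^pM_j\leq2nB+\tfrac{143}2Nn\,e^{-sK/2}M.\]

Adding the three cases and the vertices omitted in (1), we obtain
\[\tfrac34M\leq(2n+1)B+\tfrac{327}2Nn\,e^{-sK/2}M.\]
Divide by $M$ and let $s\to h$. By Lemma \ref{divergence}, $e^{hK/2}\leq218Nn=2398qn$. Finally, $q\leq2+35/(hL)$ and $1-e^{-hL}\leq\min\{1,hL\}$. So $q(1-e^{-hL})\leq37$, and $2398\cdot37<10^5$.
\end{proof}

\section{The systolic inequality and its corollaries}\label{conclusion}

We return to currents. \textbf{From now on, $h$, $K$ and $L$ again stand for $h_\nu(S')$, $K_\nu(S')$ and $L_\nu(S')$.}

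\subsection{The two inequalities}

\begin{lem}\label{lower}
For every period minimizing $\nu$, we have $hK\geq\log3$.
\end{lem}

\begin{proof}
Fix a minimal pants decomposition, and let $c$ be a curve that realizes $K$. It is primitive. If $c$ is not simple, then two of its lifts cross. If $c$ is simple, let $c_j$ be the first curve of the decomposition that it crosses. Then $c$ is non-peripheral in $S'\setminus(c_1\cup\dots\cup c_{j-1})$, so $i(\nu,c_j)\leq K$. In both cases we find $\alpha,\beta\in\pi_1(S')$ of length at most $K$ whose axes cross at a point $z$.

The group $F:=\langle\alpha,\beta\rangle$ is a non-abelian two-generator subgroup of $\Gamma$, so it is free on $\alpha$ and $\beta$. By (\ref{axis}), $d_\nu(z,\alpha z)\leq K$ and $d_\nu(z,\beta z)\leq K$. By (\ref{axis}) again, each reduced word of length $k$ represents a curve of length at most $kK$.

The convex core of $\widetilde S/F$ is compact, so each point of $S$ has at most $m$ preimages in it, for some $m$. Hence at most $m$ conjugacy classes of $F$ lie in one conjugacy class of $\Gamma$. There are at least $3^{k-1}$ cyclically reduced words of length $k$, and they represent at least $3^{k-1}/(2mk)$ elements of $\CG(S')$. Let $k\to\infty$.
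\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{systole}]
The lower bound is Lemma \ref{lower}. Let $G$ be the graph given by Proposition \ref{reduction}. Since $i(\nu,\gamma^k)=k\,i(\nu,\gamma)$, it satisfies the hypotheses of Corollary \ref{graph systole} and of Theorem \ref{graph main}, where $\Pmc$ is a minimal pants decomposition. The left-hand sides of both conclusions increase with $h(G)$, and $h(G)\geq h/(1+\delta)$. Let $\delta\to0$.
\end{proof}

\subsection{The corollaries}
Corollary \ref{explicit} follows from Theorem \ref{main} and (1) of Lemma \ref{calculus}. By Theorem 1.1 and Section 2.4 of \cite{MZ}, each length function of a positively ratioed representation equals $i(\nu,\cdot)$ for a period minimizing $\nu$. So Corollary \ref{representations} is a case of Theorem \ref{systole}.

\begin{proof}[Proof of Corollary \ref{Riemannian}]
Let $d_0$ be the Riemannian distance on the universal cover. The volume entropy $h_0$ is the exponential growth rate of an orbit of $\pi_1(\Sigma)$ for $d_0$. Fix $\delta>0$, and let $F$ be the preimage of a finite $\delta$-dense set in the interior of $\Sigma$. Equivariantly join each pair of points of $F$ at distance at most $1+2\delta$ by a smooth path in the interior, of length at most $1+3\delta$. We may take the projections of these paths to be in general position. Their union is then a finite graph $G$, with the crossings as additional vertices and with the Riemannian edge lengths.

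Clearly $d\geq d_0$. Cutting a shortest path into pieces of length at most $1$ shows that $d\leq(1+3\delta)(d_0+1)$ on $F$. So $G$ is a generating graph and $h(G)\geq h_0/(1+3\delta)$. Apply Corollary \ref{graph systole} and let $\delta\to0$.
\end{proof}

\section{Examples and sharpness}\label{examples}

The currents in Theorem \ref{sharp} come from metric graphs, by the following construction.

\begin{lem}\label{realization}
Let $Y\subset S$ be a finite connected metric graph without vertices of valence one, let $R$ be a regular neighborhood of $Y$, and let $T>0$. Suppose that $R$ and all components of $S\setminus R$ have negative Euler characteristic. Then there is a period minimizing $\nu$ so that
\begin{itemize}
\item if $c\in\CG(R)$, then $i(\nu,c)$ is the length of the reduced loop in $Y$ representing $c$,
\item $i(\nu,c)\geq T$ for all other $c\in\CG(S)$.
\end{itemize}
\end{lem}

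\begin{proof}
Each edge $e$ of $Y$ has a dual arc in $R$, which is essential. Take two parallel copies of this arc, and join them at each end by an essential arc in the adjacent component of $S\setminus R$. The resulting closed curve $c_e$ forms no bigon with $\partial R$. Hence, for $c\in\CG(R)$, the number $i(c_e,c)$ is twice the number of times that the reduced loop of $c$ traverses $e$.

Let $\mu$ be the sum of the components of $\partial R$ and of finitely many closed curves that fill each component of $S\setminus R$. Then $i(\mu,c)=0$ if $c\in\CG(R)$, and $i(\mu,c)\geq1$ otherwise. So $\nu:=T\mu+\frac12\sum_e\mathrm{length}(e)\,c_e$ has the two properties. Its systole length is positive, so it is period minimizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $n\geq2$. Cut $S'$ along non-separating curves to get a sphere with $n+2$ holes. If $n\geq3$, group the holes in pairs, with at most one left over, and cut off a pair of pants around each pair. If $n=2$, choose two holes that are not homotopic in $S$, and cut off a pair of pants around the other two. What remains is a sphere $R\subset S'$ with $k+1$ holes, where $k=\max\{2,\lceil n/2\rceil\}$. No component of $S\setminus R$ is a disc or an annulus. Note that $k-1\geq n/4$.

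Proof of (1). Let $Y$ be the planar graph with $k$ edges of length $(r-2)/4$ issuing from a central vertex, each ending in a loop of length $1$. If $r=2$, this is a rose with $k$ petals. Embed $Y$ as a spine of $R$ so that each loop surrounds one hole, and apply Lemma \ref{realization} with $T=r$.

Let $\alpha_1,\dots,\alpha_k$ be the generators of $\pi_1(R)$ given by the loops, oriented counterclockwise. The curve $\alpha_j^m$ has length $|m|$. Every other curve in $R$ is represented by a word $\alpha_{j_1}^{m_1}\cdots\alpha_{j_l}^{m_l}$ with $l\geq2$, non-zero exponents, and cyclically consecutive indices distinct. Its length is
\[\sum_{t=1}^l\left(\frac r2-1+|m_t|\right)\geq r.\]
Thus $L=1$, and the $\alpha_j$ are the only primitive curves shorter than $r$. They are simple and disjoint, so they belong to every minimal pants decomposition of $S'$. The figure eight $\alpha_1\alpha_2^{-1}$ has length $r$, so $K=r$.

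There are $k-1$ choices for each successive index. The exponential growth rate $h_0$ of these words with respect to length is therefore determined by
\[(k-1)\sum_{m\neq0}e^{-h_0(r/2-1+|m|)}=1,\quad\text{that is,}\quad e^{h_0r/2}(1-e^{-h_0})=2(k-1).\]
Identifying words up to cyclic permutation and inversion does not change this rate, so $h\geq h_0$. This gives the first inequality, and the second follows from (2) of Lemma \ref{calculus}.

Proof of (2). Take for $Y$ the spine of $R$ with two vertices joined by $k+1$ edges of length $\frac12$, and take $T=1$. Then $L=1$. A reduced path has $k$ continuations at each vertex, so $h\geq2\log k\geq2\log(n/2)$.

Proof of (3). Take $R=S'$, and let $Y$ be a spine that is a rose with two petals of length $1$. Then $i(\nu,\cdot)$ is the cyclically reduced word length in a free group of rank two, so $h=\log3$. The two petals cross, so $K=1$.
\end{proof}

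\appendix

\section{Computation for the explicit bounds}\label{computation}

The following lemma is applied with $v=hK/2$ and $r=K/L$.

\begin{lem}\label{calculus}
Let $n,r\geq1$ and $v>0$, and set $E:=e^v(1-e^{-2v/r})$.
\begin{enumerate}
\item If $E\leq10^5n$, then $2v\leq\Phi(n,r)+24$.
\item If $E\geq n/2$ and $r\geq2$, then $2v\geq\Phi(n,r)-4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda:=\log(2nr)$ and $A:=n(1+r/\lambda)$, so that $\Phi(n,r)=2\log A$. For $t>0$ we have
\[\max\{1,1/t\}\leq(1-e^{-t})^{-1}\leq1+1/t.\]

Proof of (1). If $2v\geq\lambda$, then $e^v\leq10^5n(1+r/(2v))\leq10^5A$. If $2v<\lambda$, then $e^v<\sqrt{2nr}\leq2nr/\lambda\leq2A$, because $\lambda\leq\sqrt{2nr}$. Now use $2\log10^5<24$.

Proof of (2). If $v\leq\lambda$, then $e^v\geq\frac n2\max\{1,r/(2\lambda)\}\geq A/6$. If $v>\lambda$, then $e^v>2nr\geq A$, because $\lambda>1$. Now use $2\log6<4$.
\end{proof}

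Finally, we compare Corollary \ref{explicit} with (\ref{MZ}). Let $n=|\chi(S')|$, $r=K/L$ and $a=\lceil r-1\rceil$. Since $x_0\leq1$, we have $1\geq(1+ax_0)x_0\geq rx_0^2$. Also $C\geq400\cdot3^{n-1}$. So the right-hand side of (\ref{MZ}) is at least $400\cdot3^{n-1}(2+\frac12\log r)$, whereas $\Phi(n,r)+24\leq26+2\log n+2\log r$.

\end{document}
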